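\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}
\usepackage[lmargin=30mm,rmargin=30mm,tmargin=25mm,bmargin=25mm]{geometry}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf The multicolour Ramsey number of\\ disjoint segments in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R(t,k)$ be the least $n$ such that every $t$-colouring of the segments between $n$ points in convex position has $k$ pairwise disjoint segments of one colour. K\'arolyi, Pach and T\'oth~[1997] determined $R(2,k)$, and K\'arolyi and Rosta~[2009] placed $R(t,k)$ between $\frac65tk$ and roughly $\frac32tk$ for large $k$. We find the correct constant, proving that $R(t,k)=\frac43tk+O(k+t^2)$. As the number of colours passes successive powers of $k$, the constant drops in steps: for each integer $s\geq2$,
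$$R(t,k)=\left(\frac{2^s}{2^s-1}+o(1)\right)tk\qquad\text{whenever } k^{s-2}\ll t\ll k^{s-1}.$$
\end{abstract}

\section{Introduction}

Let $P$ be the vertex set of a convex $n$-gon. A \emph{segment} is a closed line segment joining two points of $P$. For integers $t,k\geq2$, let $R(t,k)$ be the least $n$ such that every colouring of the segments with $t$ colours has $k$ pairwise disjoint segments of the same colour. The shape of the polygon is irrelevant, so $R(t,k)$ is also the Ramsey number of non-crossing matchings in ordered complete graphs~\cite{BGT}. Cockayne and Lorimer~\cite{CL} determined the Ramsey number of abstract matchings, in which crossings are allowed. Their result gives
\begin{equation}
\label{eq:CL}
R(t,k)\geq(t+1)(k-1)+2.
\end{equation}
K\'arolyi, Pach and T\'oth~\cite{KPT} proved that equality holds for $t=2$. Merging the colours into two groups and applying the off-diagonal form of their theorem yields
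\begin{equation}
\label{eq:KPT}
R(t,k)\leq\left\lceil\tfrac32t\right\rceil(k-1)+2.
\end{equation}
K\'arolyi and Rosta~\cite{KR} showed that \eqref{eq:KPT} is tight for $t=4$, and that
$$R(t,k)\geq\tfrac65tk$$
when $k$ is large compared with $t$; see also the survey~\cite{Survey}. To our knowledge, these have remained the best general bounds. At the other extreme, $k=2$, the problem is that of colouring the convex segment disjointness graph of Araujo et al.~\cite{ADHNU}. Fabila-Monroy, Jonsson, Valtr and Wood~\cite{FJVW} solved it exactly, and their formula gives $R(t,2)=t+\sqrt{2t}+O(1)$.

We show that the correct constant for large $k$ is $\frac43$, and we describe how it falls to $1$ as the number of colours grows.

\begin{theorem}
\label{few}
For all $t,k\geq2$,
$$\tfrac43tk-10t^2\leq R(t,k)\leq\frac{4t(t+1)}{3t+1}\,k<\tfrac43tk+\tfrac89k.$$
\end{theorem}

\begin{theorem}
\label{many}
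Fix an integer $s\geq2$. If $t/k^{s-2}\to\infty$ and $t/k^{s-1}\to0$, then
$$R(t,k)=\left(\frac{2^s}{2^s-1}+o(1)\right)tk.$$
If $\log t/\log k\to\infty$, and in particular if $k$ is fixed and $t\to\infty$, then
$$R(t,k)=(1+o(1))\,t(k-1).$$
\end{theorem}

Thus for $t=k^\alpha$, the ratio $R(t,k)/(tk)$ tends to $\frac43$ if $0<\alpha<1$, to $\frac87$ if $1<\alpha<2$, to $\frac{16}{15}$ if $2<\alpha<3$, and so on. \cref{few} also improves the coefficient of $k$ in \eqref{eq:KPT} for $t=3$ and for every $t\geq5$.

Three matters are left open. For fixed $t$, we determine the coefficient of $k$ only to within $\frac89$. If $t=\Theta(k^{s-1})$ for an integer $s\geq2$, our proofs show only that the ratio is asymptotically between the two neighbouring constants. Finally, \eqref{eq:KPT} holds for all point sets in general position. Our lower bounds apply to that version of the problem, but our upper bounds use convexity.

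The upper bounds build on the key idea of \cite{FJVW}. There, each colour class is a convex thrackle and can be drawn as a monotone lattice path. Maximal thrackles are forced to overlap, and counting the overlaps shows that many colours are needed. In our setting a colour class is covered by up to $k-1$ levels, which need not meet those of another class. We show that most pairs of colours appearing on short segments are still forced to overlap, and we exploit this once at each length scale. This is done in \cref{Upper}. The lower bounds come from a colouring with the same sequence of scales, given in \cref{Lower}. Apart from \eqref{eq:CL}, no earlier result is used in the proofs.

\section{Proof of Upper Bounds}
\label{Upper}

We write $[a,b]$ for the set of integers from $a$ to $b$. Put $r:=k-1$, and consider a colouring of the segments on $P$ in which no colour has more than $r$ pairwise disjoint segments. For $X\subseteq P$, let $\nu_c(X)$ be the maximum number of pairwise disjoint segments of colour $c$ with both ends in $X$, and let
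$$F(X):=\sum_c\nu_c(X).$$
With $t$ colours we have $F(P)\leq tr$, so our aim is to bound $F(P)$ from below. An \emph{arc} is a possibly empty sequence of distinct consecutive points of $P$, in clockwise order. Each $\nu_c$ is monotone under inclusion, and convexity gives two further properties.
\begin{itemize}
\item[(A)] If $X_1,\dots,X_\ell$ are disjoint arcs, then $\nu_c(X_1\cup\dots\cup X_\ell)\geq\nu_c(X_1)+\dots+\nu_c(X_\ell)$.
\item[(B)] If $x\neq y$ are the first and last points of an arc $X$, and $xy$ has colour $c$, then $\nu_c(X)>\nu_c(X\setminus\{x,y\})$.
\end{itemize}

Suppose that $n=mL$ with $m\geq2$. Partition $P$ into arcs $B_1,\dots,B_m$ of $L$ points each, called \emph{blocks}, in clockwise order and with indices taken modulo $m$. Consider an ordered pair $(i,j)$ of distinct indices. For $p,q\in[0,L]$, let $X_{ij}(p,q)$ be the arc formed by the last $p$ points of $B_i$, the blocks strictly between $B_i$ and $B_j$ in the clockwise direction, and the first $q$ points of $B_j$. Define
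$$\nu_c^{ij}(p,q):=\nu_c(X_{ij}(p,q))\qquad\text{and}\qquad\Delta_{ij}:=F(X_{ij}(L,L))-F(X_{ij}(0,0)).$$
A \emph{cell} is a pair $(p,q)\in[1,L]^2$. It represents the segment joining the first and last points of $X_{ij}(p,q)$, and it inherits the colour of that segment. By (A), for every colour $c$,
\begin{equation}
\label{eq:blocks}
\nu_c^{ij}(L,L)-\nu_c^{ij}(0,0)\geq\nu_c(B_i)+\nu_c(B_j).
\end{equation}
By (B),
\begin{equation}
\label{eq:cell}
\nu_c^{ij}(p,q)>\nu_c^{ij}(p-1,q-1)\qquad\text{if the cell $(p,q)$ has colour $c$.}
\end{equation}

The following picture motivates the proofs. By \eqref{eq:cell}, the cells of colour $c$ lie along the level lines of $\nu^{ij}_c$, which play the role of the thrackle paths in \cite{FJVW}. For most pairs $(i,j)$, the lines of colours that occur inside $B_i$ run almost parallel to one axis, and those of colours that occur inside $B_j$ run almost parallel to the other. These two families overlap heavily, so further lines are needed to cover all the cells.

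The first lemma converts such local gains into a bound on $F(P)$. The second says that level lines seldom step in the wrong direction.

\begin{lemma}
\label{average}
$\displaystyle\sum_{i\neq j}\Delta_{ij}\leq2mF(P)-2\sum_iF(B_i)$.
\end{lemma}

\begin{proof}
For $\ell\in[0,m]$, let $F_\ell:=\sum_{i=1}^mF(B_i\cup\dots\cup B_{i+\ell-1})$, so that $F_0=0$ and $F_m=mF(P)$. Then
$$\sum_{i\neq j}\Delta_{ij}=\sum_{\ell=2}^m(F_\ell-F_{\ell-2})=F_m+F_{m-1}-F_1.$$
Applying (A) to each block and its complement gives $F_{m-1}\leq mF(P)-F_1$.
\end{proof}

\begin{lemma}
\label{steps}
Fix a colour $c$. For each $i$ and each $p\in[1,L]$, at most $r$ pairs $(j,q)$ with $j\neq i$ and $q\in[1,L]$ satisfy $\nu_c^{ij}(p,q)>\nu_c^{ij}(p,q-1)$. Similarly, for each $j$ and each $q\in[1,L]$, at most $r$ pairs $(i,p)$ satisfy $\nu_c^{ij}(p,q)>\nu_c^{ij}(p-1,q)$.
\end{lemma}

\begin{proof}
As $j$ runs through $i+1,\dots,i+m-1$ and $q$ runs through $[1,L]$, the arc $X_{ij}(p,q)$ grows by one point at a time. Along this sequence $\nu_c$ is non-decreasing, with values in $[0,r]$. The second claim is symmetric.
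\end{proof}

For \cref{few} it suffices to take $L=2$. Let $c_i$ be the colour of the segment joining the two points of $B_i$. Say that $(i,j)$ has a \emph{left bend} if $\nu_{c_i}^{ij}(1,2)>\nu_{c_i}^{ij}(1,0)$, and a \emph{right bend} if $\nu_{c_j}^{ij}(2,1)>\nu_{c_j}^{ij}(0,1)$. By (A), a pair with $c_i=c_j$ has both bends.

\begin{lemma}
\label{domino}
Let $L=2$. Then $\Delta_{ij}\geq2$ for every pair $(i,j)$, and $\Delta_{ij}\geq3$ if $(i,j)$ has no bend.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:blocks}. Suppose that $(i,j)$ has no bend and $\Delta_{ij}=2$. Then $c_i\neq c_j$. By \eqref{eq:blocks}, from $(0,0)$ to $(2,2)$ the function $\nu_c^{ij}$ increases by exactly $1$ if $c\in\{c_i,c_j\}$, and it is constant for every other $c$. By \eqref{eq:cell}, all four cells have colour $c_i$ or $c_j$.

Let $f(p,q):=\nu_{c_i}^{ij}(p,q)-\nu_{c_i}^{ij}(0,0)\in\{0,1\}$. By (A), $f(2,q)\geq f(0,q)+1$, so $f(0,q)=0$ and $f(2,q)=1$ for all $q$. Since there is no left bend, $f(1,q)$ does not depend on $q$. Put $p_0:=1$ if this value is $0$, and $p_0:=2$ otherwise. Then $f(p_0,q)=f(p_0-1,q-1)$ for $q\in\{1,2\}$, so by \eqref{eq:cell} no cell $(p_0,q)$ has colour $c_i$. By symmetry, there is $q_0\in\{1,2\}$ such that no cell $(p,q_0)$ has colour $c_j$. The cell $(p_0,q_0)$ has neither colour, which is a contradiction.
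\end{proof}

\begin{proof}[Proof of Upper Bound in \cref{few}]
Take a $t$-colouring on $R(t,k)-1$ points with no $k$ pairwise disjoint segments of one colour. Discard at most one point to leave $2m$ points, where $m\geq2$ by \eqref{eq:CL}. Let $L=2$, and let $d_c$ be the number of indices $i$ with $c_i=c$.

Fix $i$ with $c_i=c$. By \cref{steps}, at most $r$ pairs $(i,j)$ have a left bend, and $d_c-1$ of these pairs have $c_j=c$. The same count applies to right bends. So the number of pairs with a bend is at most
$$\sum_cd_c(d_c-1)+2\sum_cd_c(r-d_c+1)=(2r+1)m-\sum_cd_c^2\leq(2r+1)m-\frac{m^2}{t}.$$
By \cref{average} and \cref{domino}, and since $F(P)\leq tr$,
$$3m(m-1)-(2r+1)m+\frac{m^2}{t}\leq\sum_{i\neq j}\Delta_{ij}\leq2mtr-2m.$$
Hence $(3t+1)m\leq2t((t+1)r+1)$. Therefore
$$R(t,k)\leq2m+2\leq\frac{4t(t+1)k-(4t^2-6t-2)}{3t+1}\leq\frac{4t(t+1)}{3t+1}\,k.$$
Finally, $\frac{4t(t+1)}{3t+1}=\frac43t+\frac{8t}{9t+3}<\frac43t+\frac89$.
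\end{proof}

With longer blocks we can no longer afford to discard every pair $(i,j)$ in which some level line bends. The next lemma is a version of \cref{domino} that tolerates bends, and it is the main step towards \cref{many}.

\begin{lemma}
\label{square}
Let $f_1,f_2,f_3:[0,L]^2\to\mathbb{Z}$ vanish at $(0,0)$ and be non-decreasing in each coordinate. Assume that $f:=f_1+f_2+f_3$ satisfies $f(p,q)>f(p-1,q-1)$ for every cell $(p,q)$. Call a cell $(p,q)$ \emph{irregular} if $f_1(p,q)>f_1(p,q-1)$ or $f_2(p,q)>f_2(p-1,q)$. If there are $J$ irregular cells, then
$$f(L,L)\geq L+\min\{f_1(L,L),f_2(L,L)\}-\sqrt{2J}.$$
\end{lemma}

\begin{proof}
Let $M:=\max\{f_1(L,L),f_2(L,L)\}$. It suffices to prove that $f_3(L,L)\geq L-M-\sqrt{2J}$. For an integer $w\geq0$, define
$$\alpha(p,q):=p-f_1(p,q)\qquad\text{and}\qquad\beta(p,q):=q-f_2(p,q)+w.$$
The \emph{$w$-walk} starts at $(0,0)$ and stops as soon as one coordinate equals $L$. From $(p,q)$ it makes the first of the following moves that applies.
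\begin{itemize}
\item[(i)] If $\alpha(p,q)<\beta(p,q)$ or $f_1(p+1,q)>f_1(p,q)$, move to $(p+1,q)$.
\item[(ii)] If $\beta(p,q)<\alpha(p,q)$ or $f_2(p,q+1)>f_2(p,q)$, move to $(p,q+1)$.
\item[(iii)] Move \emph{diagonally} to $(p+1,q+1)$.
\end{itemize}

We track $\max\{\alpha,\beta\}$ along the walk. In a move of type (i), $\beta$ does not increase and $\alpha$ increases by at most $1$. Moreover, $\alpha$ increases only if $f_1$ is unchanged, in which case $\alpha<\beta$ before the move. So $\max\{\alpha,\beta\}$ does not increase. The same holds for type (ii), and a diagonal move increases $\max\{\alpha,\beta\}$ by at most $1$. This quantity equals $w$ at the start and is at least $L-M$ at the end. Hence the $w$-walk makes at least $L-M-w$ diagonal moves.

Consider a diagonal move from $(p,q)$. Since neither (i) nor (ii) applies, $f_1(p+1,q)=f_1(p,q)$ and $f_2(p,q+1)=f_2(p,q)$. So if the cell $(p+1,q+1)$ is not irregular, then the move leaves $f_1$ and $f_2$ unchanged, and therefore increases $f_3$. No move decreases $f_3$. Thus
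\begin{equation}
\label{eq:walk}
f_3(L,L)\geq L-M-w-J_w,
\end{equation}
where $J_w$ is the number of irregular cells that the $w$-walk enters diagonally.

A diagonal move from $(p,q)$ requires $\alpha(p,q)=\beta(p,q)$, and this equation determines $w$. So each cell is entered diagonally by at most one walk, and $\sum_wJ_w\leq J$. Let $W:=\max\{1,\lceil\sqrt{2J}\,\rceil\}$. Averaging \eqref{eq:walk} over $w\in[0,W-1]$ gives
$$f_3(L,L)\geq L-M-\frac{W-1}{2}-\frac JW\geq L-M-\sqrt{2J},$$
as required.
\end{proof}

\begin{lemma}
\label{halving}
Let $0\leq\gamma\leq1$. If $n=mL$ and $F(B_i)\geq\gamma L$ for every block $B_i$, then
$$F(P)\geq\left(\frac{1+\gamma}{2}-2\sqrt{\frac rm}\right)n.$$
\end{lemma}

\begin{proof}
We may assume that $m>r$ and $F(P)\leq n$, since otherwise the claim is trivial. Let $C_i$ be the set of colours $c$ with $\nu_c(B_i)\geq1$. By (A), each colour lies in at most $r$ of the sets $C_i$, and
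\begin{equation}
\label{eq:active}
\sum_i|C_i|\leq\sum_iF(B_i)\leq F(P)\leq n.
\end{equation}

Fix a pair $(i,j)$. Let $f_1(p,q)$, $f_2(p,q)$ and $f_3(p,q)$ be the sums of $\nu_c^{ij}(p,q)-\nu_c^{ij}(0,0)$ over the colours $c$ in $C_i$, in $C_j\setminus C_i$, and outside $C_i\cup C_j$, respectively. By \eqref{eq:cell}, these functions satisfy the hypotheses of \cref{square}. Let $J_{ij}$ be the number of irregular cells, and let $\sigma_{ij}:=\sum_{c\in C_i\cap C_j}\nu_c(B_j)$. By \eqref{eq:blocks}, $f_1(L,L)\geq\gamma L$ and $f_2(L,L)\geq\gamma L-\sigma_{ij}$. So \cref{square} gives
\begin{equation}
\label{eq:gain}
\Delta_{ij}\geq(1+\gamma)L-\sigma_{ij}-\sqrt{2J_{ij}}.
\end{equation}

We now sum the two error terms over all pairs. A colour in $C_j$ lies in at most $r-1$ other sets $C_i$, so
$$\sum_{i\neq j}\sigma_{ij}\leq(r-1)\sum_jF(B_j)\leq(r-1)n.$$
If $(p,q)$ is irregular for $(i,j)$, then either $\nu_c^{ij}(p,q)>\nu_c^{ij}(p,q-1)$ for some $c\in C_i$, or $\nu_c^{ij}(p,q)>\nu_c^{ij}(p-1,q)$ for some $c\in C_j$. By \cref{steps} and \eqref{eq:active},
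$$\sum_{i\neq j}J_{ij}\leq2rL\sum_i|C_i|\leq2rLn.$$
By the Cauchy--Schwarz inequality, $\sum_{i\neq j}\sqrt{2J_{ij}}\leq2m\sqrt{rLn}=2mn\sqrt{r/m}$. Now \cref{average} and \eqref{eq:gain} give
\begin{align*}
2mF(P)&\geq(m-1)(1+\gamma)n-(r-1)n-2mn\sqrt{r/m}\\
&\geq m(1+\gamma)n-(r+1)n-2mn\sqrt{r/m}.
\end{align*}
The result follows on dividing by $2m$, since $\frac{r+1}{2m}\leq\frac rm\leq\sqrt{r/m}$.
\end{proof}

\cref{halving} says that increasing the scale by a large multiple of $r$ roughly halves the deficit $1-\gamma$. Iterating it gives the following bound, which holds for any number of colours.

\begin{theorem}
\label{scales}
Let $r,s,K$ be positive integers. Colour the segments between $n\geq2K^sr^{s-1}$ points in convex position so that no colour has more than $r$ pairwise disjoint segments. Then
$$F(P)\geq\left(1-2^{-s}-\frac5{\sqrt K}\right)n.$$
\end{theorem}

\begin{proof}
Let $m:=Kr$. For $a\in[1,s]$, let $L_a:=2m^{a-1}$ and $\gamma_a:=\max\{0,1-2^{-a}-4/\sqrt K\}$. We show by induction on $a$ that $F(X)\geq\gamma_aL_a$ for every arc $X$ of $L_a$ points. For $a=1$ we have $F(X)=1\geq2\gamma_1$. Now let $X$ have $L_{a+1}=mL_a$ points. Apply \cref{halving} with $X$ in place of $P$, using blocks that are arcs of $P$ with $L_a$ points. This gives
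$$\frac{F(X)}{L_{a+1}}\geq\frac{1+\gamma_a}2-\frac2{\sqrt K}\geq1-2^{-a-1}-\frac4{\sqrt K},$$
which completes the induction.

Since $n\geq KL_s$, at least $(1-1/K)n$ points of $P$ can be covered by disjoint arcs of $L_s$ points. By (A), $F(P)\geq\gamma_s(1-1/K)n\geq(\gamma_s-1/K)n$, and the result follows.
\end{proof}

\begin{proof}[Proof of Upper Bounds in \cref{many}]
Fix $s\geq2$, and assume only that $t/k^{s-2}\to\infty$. Take a $t$-colouring on $n:=R(t,k)-1$ points with no $k$ pairwise disjoint segments of one colour. Let $K:=\lfloor(t/(2k^{s-2}))^{1/s}\rfloor$, which tends to infinity. By \eqref{eq:CL}, $n\geq tr\geq2K^sr^{s-1}$. So \cref{scales} gives $tr\geq F(P)\geq(1-2^{-s}-o(1))n$. Hence
$$R(t,k)\leq\left(\frac{2^s}{2^s-1}+o(1)\right)t(k-1).$$
If $\log t/\log k\to\infty$, then this bound holds for every fixed $s$, and so $R(t,k)\leq(1+o(1))\,t(k-1)$.
\end{proof}

\section{Proof of Lower Bounds}
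\label{Lower}

For a set $G$ of segments, let $\nu(G)$ be the maximum number of pairwise disjoint segments in $G$. Clearly $\nu(G\cup G')\leq\nu(G)+\nu(G')$. To prove that $R(t,k)>n$, it suffices to cover all the segments on $n$ points by at most $t$ sets $G$ with $\nu(G)\leq k-1$.

Number the points of $P$ from $1$ to $n$ around the polygon. For $Q\subseteq P$, an \emph{interval} of $Q$ is a set of the form $Q\cap[x,y]$. If $x<y$ are in $Q$, then the \emph{span} of $xy$ in $Q$ is $|Q\cap[x,y]|$. Two disjoint segments are either nested or separated in this linear order.

Our sets consist of stars, which already appear in the colouring of Cockayne and Lorimer~\cite{CL}, and of segments with prescribed spans, a standard device for ordered graphs. The closest earlier colourings are those of K\'arolyi and Rosta~\cite{KR}, and we claim no novelty for either ingredient. The next lemma superimposes the two at no extra cost, in a form that can be iterated over many scales.

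\begin{lemma}
\label{block}
Let $T,h\geq1$ be integers, let $Q\subseteq P$, and let $I$ be an interval of $Q$ with $2Th$ points. Then there is a set $S\subseteq I$ of $Th$ points, and there are sets $G_0,\dots,G_{T-1}$ of segments with $\nu(G_c)\leq h$ for each $c$, that together contain
\begin{itemize}
\item every segment with both ends in $I$ and with span at least $2T$ in $Q$, and
\item every segment from $S$ to $Q\setminus I$.
\end{itemize}
\end{lemma}

\begin{proof}
Renumber the points of $I$ as $1,\dots,2Th$, in order. For $c\in[0,T-1]$, let $S_c$ be the set of the $h$ points of $I$ that are congruent to $c$ modulo $2T$. Let $H_c$ be the set of segments with both ends in $I$ whose span is at least $2T$ and is congruent to $2c$ or $2c+1$ modulo $2T$. Let $G_c$ consist of $H_c$ and all the segments from $S_c$ to $Q\setminus I$. With $S:=S_0\cup\dots\cup S_{T-1}$, these sets contain the required segments. It remains to bound $\nu(G_c)$.

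We claim that if an interval of $I$ with $z$ points contains $a\geq1$ pairwise disjoint segments of $H_c$, then $z\geq2Ta+2c$. We use induction on $a$. If none of the segments encloses all the others, then the interval splits into two intervals that share the $a$ segments between them, each receiving at least one. Induction then gives $z\geq2Ta+4c$. Otherwise, let $\lambda\leq z$ be the span of the outermost segment. If $a=1$, then $\lambda\geq2T$. If $a\geq2$, then $\lambda\geq2T(a-1)+2c+2$ by induction. In both cases the congruence condition forces $\lambda\geq2Ta+2c$. This proves the claim.

An interval of $I$ with $z$ points contains at least $\lfloor z/(2T)\rfloor$ points of $S_c$. So by the claim, the number of pairwise disjoint segments of $H_c$ in any interval of $I$ is at most the number of points of $S_c$ in that interval.

Now let $M\subseteq G_c$ be a set of pairwise disjoint segments. Let $Y\subseteq S_c$ be the set of ends in $I$ of the segments in $M\setminus H_c$, so that $|Y|=|M\setminus H_c|$. A segment $xy\in H_c$ meets every segment from $I\cap[x,y]$ to $Q\setminus I$. Hence each segment in $M\cap H_c$ lies in one of the intervals into which the deletion of $Y$ cuts $I$. Summing over these intervals gives $|M\cap H_c|\leq|S_c\setminus Y|$. Therefore $|M|\leq|S_c|=h$.
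\end{proof}

Each round of the following construction removes half of the remaining points, and covers the segments in the next range of spans.

\begin{theorem}
\label{construction}
Let $s\geq2$, $h\geq1$ and $u\geq v\geq1$ be integers, and let $T:=u^{s-2}v$. Then the segments between $2^sTh$ points in convex position can be covered by $(2^s-1)T$ sets $G$, each with $\nu(G)\leq h+2u$.
\end{theorem}

\begin{proof}
Let $T_a:=u^{a-1}$ for $a\in[1,s-1]$, and let $T_s:=T$. Then $T_1=1$, each $T_a$ divides $T$, and $T_{a+1}\leq uT_a$. We proceed in $s$ rounds. At the start of round $a$ we have a set $Q_a\subseteq P$ of $2^{s-a+1}Th$ points with the following property.
\begin{itemize}
\item[$(\ast)$] Every segment not yet covered has both ends in $Q_a$, and has span at least $2T_a$ in $Q_a$.
\end{itemize}
This holds for $Q_1:=P$, since every span is at least $2$.

In round $a$, partition $Q_a$ into $2^{s-a}T/T_a$ intervals of $2T_ah$ points. Apply \cref{block} to each of them, with $Q_a$ in place of $Q$ and $T_a$ in place of $T$. This creates $T_a$ sets of segments for each interval, and $2^{s-a}T$ sets in total. By $(\ast)$, every segment with both ends in the same interval is now covered. If $a=s$, then there is only one interval, and the construction is complete.

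If $a<s$, obtain $Q_{a+1}$ from $Q_a$ by deleting the set $S$ of each interval. Then $|Q_{a+1}|=\frac12|Q_a|$. Every uncovered segment has both ends in $Q_{a+1}$, and these ends lie in different intervals. For each interval $I$, mark the last $2T_{a+1}$ points of $I\cap Q_{a+1}$, or all of these points if there are fewer. Distribute the marked points among the $T_a$ sets created for $I$, at most $2u$ to each, and add to each set all the segments incident with the points it receives. Each set now has $\nu\leq h+2u$, and it is not changed again.

Suppose that a segment $xy$ with $x<y$ is still uncovered, and let $I$ be the interval containing $x$. Then $x$ is not marked and $y\notin I$. So $2T_{a+1}$ marked points of $I\cap Q_{a+1}$ lie between $x$ and $y$. Thus $(\ast)$ holds for $a+1$.

The total number of sets is $\sum_{a=1}^s2^{s-a}T=(2^s-1)T$.
\end{proof}

\begin{proof}[Proof of Lower Bound in \cref{few}]
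Let $h:=\lfloor(k-1)/3\rfloor-2t$. If $h\geq1$, apply \cref{construction} with $s=2$ and $u=v=t$. This covers the segments on $4th$ points by $3t$ sets, each with $\nu\leq(k-1)/3$. Merging these sets in threes shows that $R(t,k)>4th$. The same inequality is trivial if $h\leq0$. Since $t\geq2$,
$$4th\geq\tfrac43t(k-3)-8t^2\geq\tfrac43tk-10t^2,$$
as required.
\end{proof}

\begin{proof}[Proof of Lower Bounds in \cref{many}]
The bound $R(t,k)\geq t(k-1)$ follows from \eqref{eq:CL}. For the other bound, fix $s\geq2$, and assume only that $t\to\infty$ and $t/k^{s-1}\to0$. Define
$$u:=\left\lceil t^{1/(s-1)}\right\rceil,\qquad v:=\left\lfloor\frac{t}{(2^s-1)u^{s-2}}\right\rfloor,\qquad h:=k-1-2u.$$
Then $v\leq u$ and $v\to\infty$. So $T:=u^{s-2}v$ satisfies $(1-o(1))t\leq(2^s-1)T\leq t$. Also $u=o(k)$, so $h=(1-o(1))k$. By \cref{construction},
$$R(t,k)>2^sTh=\left(\frac{2^s}{2^s-1}-o(1)\right)tk.$$
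This completes the proof of \cref{many}.
\end{proof}

\end{document}
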